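\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}_1}
\newcommand{\tod}{\overset{\mathrm{d}}{\longrightarrow}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tP}{\widetilde{P}}

\title{Energy-constrained random walk\\ in multidimensional domains}
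\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walker in a region of $\Z^d$ of linear size $N$ is refuelled at the boundary, and dies after $M$ consecutive steps in the interior. We determine the joint asymptotics of the time and place of its death in every dimension, and do the same for reflecting Brownian motion. This confirms, for these two processes, the universality conjectured by Wade and Grinfeld and by Randles and Wade.
When $M \ll N^2$, the lifetime in a Lipschitz domain has a Darling--Mandelbrot limit from almost every boundary point, and it has this limit along every sequence of boundary starting points if and only if the boundary is asymptotically flat.
When $M \gg N^2$, there is an exponential limit, with explicit normalization, in every domain of finite volume; if the shape may vary with $N$, the threshold for an exponential limit rises to order $N^2 \log N$.
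When $M \asymp N^2$, the limit is the Brownian lifetime, for which we give an exact formula.
\end{abstract}

\section{Introduction}

An animal that roams over an island, and can drink only at the shore, survives for as long as none of its journeys inland lasts too long. Wade and Grinfeld~\cite{wg} modelled this by a random walk whose store of energy, of capacity $M$, runs down in the interior of a domain and is refilled at the boundary. In contrast to models of foraging with depletion~\cite{br}, the resource is never used up. Stopping times of the same type occur in anticipated rejection algorithms~\cite{bs} and in the pricing of Parisian options~\cite{cjy}.

For an interval of length $N$, three phases were found in~\cite{wg}. The lifetime has a Darling--Mandelbrot limit if $M \ll N^2$, an exponential limit if $M \gg N^2$, and a limit expressed through theta functions if $M/N^2$ converges to a positive constant. It was conjectured in \cite[\S 5]{wg} that the first two laws persist in general domains. Recently Randles and Wade~\cite{rw} obtained the three phases for reflecting Brownian motion on an interval, and the exponential limit for a ball. For smooth bounded domains they conjectured a Darling--Mandelbrot limit at small capacity, and at large capacity an exponential limit on a scale set by the principal Dirichlet eigenvalue and eigenfunction. The proofs in~\cite{wg,rw} rest on regeneration, which fails without symmetry: the law of an excursion depends on where it starts, and hence on the excursions before it.

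In the present paper we establish all three phases in every dimension, for both the walk and Brownian motion, and we ask how much regularity each limit needs. The exponential limit needs none. The Darling--Mandelbrot limit does need some, and among Lipschitz domains we identify the exact condition; this comes from showing that the Darling--Mandelbrot law characterizes half-spaces. We also find the limit law of the place of extinction, another question raised in~\cite[\S 5]{wg}.

The model and the results are in Section~\ref{sec:results}, which ends with a guide to the proofs.

\section{Model and main results}
\label{sec:results}

\subsection{Energy-constrained walk and Brownian motion}

Let $V \subset \Z^d$ be a finite connected set of at least two sites, viewed as a graph with nearest-neighbour edges. Its \emph{boundary} $\partial V$ consists of the sites of degree less than $2d$, and $V^\circ := V \setminus \partial V$. Under $\PP_x$, let $X$ be simple random walk on $V$ started at $x$. Write $P$ for its transition matrix and $\tau$ for its hitting time of $\partial V$. The walker starts with energy $M \in \N$. A step from an interior site costs one unit, a step from a boundary site restores the energy to $M$, and the walker dies when it is in the interior with no energy. So the \emph{lifetime} is
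\[ \lambda := \min \{ n \geq M : X_{n-M}, \ldots, X_n \in V^\circ \} . \]
For $V = \{0,\ldots,N\}$ this is the model of~\cite{wg}. If the initial energy is instead $y \leq M$, the lifetime equals $y$ on $\{\tau > y\}$ and $\lambda$ otherwise.

A \emph{domain} is a non-empty connected open set $\Omega \subset \R^d$. Under $\bP_x = \bP^\Omega_x$, let $W$ be reflecting Brownian motion, the diffusion with Dirichlet form $\frac12 \int_\Omega |\nabla f|^2$ on $H^1(\Omega)$. If $\Omega$ is Lipschitz, $W$ lives on $\overline\Omega$ and can start anywhere~\cite{bh,gsc}. For a general domain of finite volume, $W$ is a conservative diffusion on a compactification of $\Omega$, and can start anywhere in $\Omega$~\cite{fukushima,chen}. In either case $W$ is a standard Brownian motion until it first leaves $\Omega$, at a time that we again call $\tau$. With capacity $\rho > 0$ the lifetime is
\[ \Lambda = \Lambda_\rho := \inf \{ t \geq \rho : W_r \in \Omega \text{ for all } r \in [t-\rho,t] \} . \]
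By scaling, capacity $M$ in $N\Omega$ is equivalent to capacity $M/N^2$ in $\Omega$.

\subsection{Domains and their lattice approximations}

A \emph{graph domain} is the image under a rigid motion of the region above the graph of a Lipschitz function on $\R^{d-1}$. A bounded domain is \emph{Lipschitz} if it agrees with a graph domain near each boundary point. For such $\Omega$ and $N \in \N$, set
\[ V_N := \{ x \in \Z^d : x + (-1,1)^d \text{ meets } N\Omega \} . \]
For $\Omega = (0,1)$ this gives $V_N = \{0,\ldots,N\}$. An arbitrary domain of finite volume is approximated from inside instead. Connected sets $V^-_N \subset \Z^d$ form an \emph{inner approximation} of $\Omega$ if $x + [-1,1]^d \subset N\Omega$ for all $x \in V^-_N$, and, for each compact $\Gamma \subset \Omega$, we have $N\Gamma \cap \Z^d \subset V^-_N$ for all large $N$. Every such domain has one: take a suitable component of the set of sites satisfying the first condition.

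Convergence of open sets means locally uniform convergence of their signed distance functions. Let $\Omega$ be Lipschitz. If $a_n \in \partial\Omega$ and $r_n \downarrow 0$, then by the Arzel\`a--Ascoli theorem a subsequence of $(\Omega - a_n)/r_n$ converges to a graph domain; call such a limit a \emph{blow-up}. Say that $\Omega$ is \emph{flat at} $a \in \partial\Omega$ if $(\Omega - a)/r$ converges to a half-space as $r \downarrow 0$. By Rademacher's theorem, this holds for almost every $a$ with respect to surface measure. Say that $\Omega$ is \emph{asymptotically flat} if every blow-up is a half-space. Every $C^1$ domain is asymptotically flat, while a polygon is not.

Limits below are taken along sequences of parameters $(N,M,x)$, or $(\rho,x)$, and the index of the sequence is suppressed.

\subsection{The meagre-capacity limit}

Suppose first that
\begin{equation}
\label{eq:meagre}
M \to \infty \quad\text{and}\quad M/N^2 \to 0 .
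\end{equation}
Let $\xi$ have the Darling--Mandelbrot law of parameter $1/2$ (see~\cite{darling,bs,wg}), for which $\EE\, \xi = 1$ and
\[ \EE\, \re^{-s\xi} = \Bigl( \re^{-s} + s \int_0^1 u^{-1/2} \re^{-su} \ud u \Bigr)^{-1}, \quad s \geq 0 . \]
Let $\mathcal{R}$ be independent of $\xi$, with the Rayleigh density $r \re^{-r^2/2}$, $r>0$.

\begin{theorem}
\label{thm:meagre}
Let $\Omega$ be a bounded Lipschitz domain. Consider the walk on $V_N$ started at $x$, assume~\eqref{eq:meagre}, and put $\ell := \sqrt{M/d}$.
\begin{enumerate}[label=(\roman*)]
\item If $b \in N\partial\Omega$ varies so that $(N\Omega - b)/\ell \to G$ and $(x-b)/\ell \to x_0$, then $(\lambda/M, (X_\lambda - b)/\ell)$ converges in distribution to $(\Lambda_1, W_{\Lambda_1})$ under $\bP^G_{x_0}$. All moments of $\lambda/M$ converge too.
\item If $\Omega$ is flat at $a$, and $x = Na + o(\ell)$, then
\[ \Bigl( \frac{\lambda}{M}, \frac{\dist(X_\lambda, N\partial\Omega)}{\ell} \Bigr) \tod (1+\xi, \mathcal{R}) . \]
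\item The convergence $\lambda/M \tod 1+\xi$ holds along every sequence satisfying~\eqref{eq:meagre} with $x \in \partial V_N$ if and only if $\Omega$ is asymptotically flat.
\end{enumerate}
The same three statements hold for Brownian motion as $\rho \to 0$, with $(W,\Lambda_\rho,\rho,\sqrt\rho,1,\partial\Omega)$ in place of $(X,\lambda,M,\ell,N,\partial V_N)$.
\end{theorem}

\begin{remarks}
(a) In particular, the Darling--Mandelbrot conjecture of~\cite{rw} holds in every bounded $C^1$ domain, uniformly over the boundary. The limit is different at the corner of a cube: see Remark~\ref{rem:cube}.

(b) The convergence in (i) is joint with that of $\tau/M$ (Proposition~\ref{prop:invariance}). So it also gives the limit when the initial energy $y$ satisfies $y/M \to u \in (0,1]$. When $G$ is a half-space, that limit has the form found in~\cite{wg}.
\end{remarks}

\subsection{The confined-space limit}

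Let $\Omega$ have finite volume $|\Omega|$, and let $A$ be the operator $-\frac12\Delta$ on $L^2(\Omega)$ with Dirichlet boundary conditions. Its spectrum is discrete, and its least eigenvalue $\mu>0$ is simple. Let $\phi$ be the corresponding positive eigenfunction with $\int \phi^2 = 1$, and set
\[ \kappa := \frac{\mu}{|\Omega|} \Bigl( \int_\Omega \phi \Bigr)^2 . \]
Let $Z$ have density $\phi / \int \phi$, and let $\cE$ be an independent exponential variable of mean one. For the walk, let $Q$ be the matrix obtained from $P$ by setting to zero all entries outside $V^\circ \times V^\circ$, and let $\beta_N$ be its largest eigenvalue.

\begin{theorem}
\label{thm:confined}
Let $\Omega$ be any domain of finite volume.
\begin{enumerate}[label=(\roman*)]
\item For every starting point $x \in \Omega$, as $\rho \to \infty$,
\[ \bigl( \kappa \re^{-\mu\rho} \Lambda_\rho, \, W_{\Lambda_\rho} \bigr) \tod (\cE, Z) . \]
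\item For the walk on an inner approximation of $\Omega$, with $x/N$ in a fixed compact subset of $\Omega$, if $N \to \infty$ and $M/N^2 \to \infty$ then
\[ \Bigl( \frac{\kappa \beta_N^M}{d N^2} \lambda, \, \frac{X_\lambda}{N} \Bigr) \tod (\cE, Z) . \]
\item If $\Omega$ is bounded and Lipschitz, then the limit in (i) holds along every sequence of starting points in $\overline\Omega$, and the limit in (ii) holds for the walk on $V_N$ along every sequence of starting sites. In both cases all moments of the normalized lifetime converge.
\end{enumerate}
\end{theorem}

\begin{remarks}
(a) For $\Omega = (0,1)$ we have $\kappa = 4$, $\mu = \pi^2/2$ and $\beta_N = \cos(\pi/N)$, which recovers the normalizations in~\cite{wg,rw}.

(b) Always $1 - \beta_N \sim \mu/(dN^2)$. However, as was noted in~\cite{wg} for $d=1$, $\beta_N^M$ need not be asymptotic to $\re^{-\mu M/(dN^2)}$ when $M$ grows quickly.
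\end{remarks}

The conjecture in~\cite{wg} is phrased in terms of the diameter of the domain. If nothing else is known about the domain, then $M \gg N^2$ is not enough, and the next result gives the correct order.

\begin{theorem}
\label{thm:diameter}
Let $d \geq 2$ and $N \to \infty$. Let $V$ range over connected subsets of $\Z^d$ of Euclidean diameter at most $N$ whose interior contains two adjacent sites.
\begin{enumerate}[label=(\roman*)]
\item If $M \geq 6d N^2 \log N$, then $\lambda / \EE_x \lambda \tod \cE$ for every choice of $V$ and $x$.
\item If $M = \lfloor c N^2 \log N \rfloor$ with $c = c(d)>0$ small enough, then $V$ and $x$ can be chosen so that no normalization of $\lambda$ has an exponential limit.
\end{enumerate}
\end{theorem}

\subsection{The critical case}

For $s>0$, let $R_s f(x) := \bE_x \int_0^\infty \re^{-st} f(W_t) \ud t$ be the Neumann resolvent, and define
\[ K_s := R_s - (s+A)^{-1}, \qquad T_s := (s+A) \re^{-\rho(s+A)} . \]
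Functions on $\Omega$ are extended by zero to its boundary.

\begin{theorem}
\label{thm:critical}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\Omega$ be any domain of finite volume, and $\rho, s>0$. Then $I + K_s T_s$ is invertible on $L^2(\Omega)$. For every bounded measurable $g$ and every $x \in \Omega$ (every $x \in \overline\Omega$, if $\Omega$ is Lipschitz),
\begin{equation}
\label{eq:exact}
\bE_x \bigl[ \re^{-s\Lambda_\rho} g(W_{\Lambda_\rho}) \bigr] = R_s T_s (I + K_s T_s)^{-1} g (x) .
\end{equation}
\item Let $\Omega$ be bounded and Lipschitz. If $N \to \infty$, $M/(dN^2) \to \rho \in (0,\infty)$ and $x/N \to x_0$, then for the walk on $V_N$ the pair $(\lambda/(dN^2), X_\lambda/N)$ converges in distribution to $(\Lambda_\rho, W_{\Lambda_\rho})$ under $\bP^\Omega_{x_0}$. All moments of $\lambda/(dN^2)$ converge too.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:ball}
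For a ball and $x \in \partial\Omega$, the inversion in~\eqref{eq:exact} is one-dimensional (see Section~\ref{sec:proof-critical}). With $H(t) := -\frac{\mathrm d}{\mathrm d t} \int_\Omega \bP_y(\tau>t) \ud y$, it gives
\begin{equation}
\label{eq:ball}
\bE_x \re^{-s\Lambda_\rho} = \frac{\re^{-s\rho} H(\rho)}{\re^{-s\rho} H(\rho) + s \int_0^\rho \re^{-st} H(t) \ud t} .
\end{equation}
For an interval, $H$ is a theta function and \eqref{eq:ball} is the critical law of~\cite{wg,rw}.
\end{remark}

\subsection{Organization and heuristics behind the proofs}

Section~\ref{sec:walks} contains the estimates for the reflecting walk, and Section~\ref{sec:proofs} the proofs of the theorems. Section~\ref{sec:conclusion} lists some open questions.

In place of regeneration, we let the walker continue after its death and count \emph{all} the excursions that would have killed it. The discounted mean of this count is explicit, and splitting the count at its first term gives a linear equation for the law of $(\lambda, X_\lambda)$. This adapts the classical treatment of success runs and patterns~\cite[Ch.~XIII]{feller}, \cite{go}. Solving the equation gives~\eqref{eq:exact}. When $M \gg N^2$, long excursions are rare, and in equilibrium they occur at rate about $(1-\beta_N)\beta_N^M (\int\phi)^2/|\Omega|$. The Poisson clumping heuristic~\cite{aldous} then predicts Theorem~\ref{thm:confined}. The linear equation reduces its proof to an ergodic theorem for the single function $\phi$, and this is why no smoothness is needed.

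When $M = O(N^2)$, the lifetime passes to the limit in an invariance principle. In a half-space only the normal coordinate matters, which explains the Darling--Mandelbrot law. Conversely, if that law holds from every boundary point of a blow-up, we extract from it L\'evy's arcsine law, and then a positive harmonic function whose gradient must have length one everywhere. Such a function is affine, so the blow-up is a half-space.

\section{Reflecting random walks}
\label{sec:walks}

\subsection{Notation and heat kernel estimates}

Constants $c, C, \alpha \in (0,\infty)$ may change from line to line. They do not depend on $N$, $M$ or the starting point. We write $B(a,r)$ for Euclidean balls, $\nabla_e v$ for the difference of $v$ along an edge $e$, and $\tP := (I+P)/2$ for the transition matrix of the lazy walk.

Let $\Omega$ be bounded and Lipschitz. By the interior and exterior cone conditions, the Hausdorff distance between $\partial V_N$ and $N\partial\Omega$ is bounded. We also use three standard properties of $U := N\Omega$, whose constants do not depend on $N$.
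\begin{enumerate}[label=(L\arabic*)]
\item Any $a, a' \in U$ are joined by a curve in $U$ of length at most $C|a-a'|$.
\item For $a \in \overline U$ and $r \leq N$, the set $U \cap B(a,r)$ contains a ball of radius $cr$.
\item For $a \in \overline U$ and $r>0$, \ $\inf_{t \in \R} \int_{U \cap B(a,r)} (F-t)^2 \leq C r^2 \int_{U \cap B(a,Cr)} |\nabla F|^2$.
\end{enumerate}

\begin{lemma}
\label{lem:heat}
For all large $N$, all $n \geq 1$ and all $x,y \in V_N$,
\begin{align}
\tP^n(x,y) &\leq C (n \wedge N^2)^{-d/2} \re^{-c|x-y|^2/n}, \label{eq:upper}\\
\tP^n(x,y) &\geq c n^{-d/2} \quad \text{if } n \geq C \vee |x-y|^2, \label{eq:lower}\\
|\tP^n g(x) - \tP^n g(y)| &\leq C \|g\|_\infty (|x-y|^2/n)^\alpha . \label{eq:holder}
\end{align}
\end{lemma}

\begin{proof}
Every closed unit lattice cube that meets $U$ has all its vertices in $V_N$, and every site of $V_N$ belongs to such a cube. A curve of length $r \geq 1$ meets $O(r)$ cubes. Hence, by (L1), graph distance on $V_N$ is comparable to Euclidean distance. By (L2), a graph ball of radius $r \geq 1$ has of order $(r \wedge N)^d$ sites, so volume doubling holds.

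Given $v$ on $V_N$, let $F$ be its multilinear interpolation on $U$. By (L2), each $x \in V_N$ is within bounded graph distance of a unit lattice cube $q_x \subset U$. Thus for $t \in \R$,
\[ (v(x)-t)^2 \leq 2 \int_{q_x} (F-t)^2 + C \sum_{e \subset B(x,C)} (\nabla_e v)^2 . \]
Sum over $x$ in a ball of radius $r$ and apply (L3), noting that the integral of $|\nabla F|^2$ over a cube is at most the sum of $(\nabla_e v)^2$ over its edges. This gives the Poincar\'e inequality on $V_N$, with constant $Cr^2$ and with the ball on the right enlarged by a fixed factor.

By Delmotte's theorem~\cite{delmotte} (see~\cite{barlow} for enlarged balls, and \cite[\S 5]{dhs} for finite graphs), doubling and the Poincar\'e inequality on a graph of bounded degree imply two-sided Gaussian bounds for the lazy walk, and the parabolic Harnack inequality. The constants depend only on those in the hypotheses. The Gaussian bounds give \eqref{eq:upper} and \eqref{eq:lower}. The Harnack inequality gives H\"older continuity of bounded caloric functions, which is~\eqref{eq:holder}.
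\end{proof}

The continuous analogues of \eqref{eq:upper}--\eqref{eq:holder} hold for the transition density of $W$ in a bounded Lipschitz domain or a graph domain, with constants unchanged by dilation~\cite{sturm,gsc}.

\subsection{Diffusive time-scales}

Invariance principles for reflecting walks on other lattice approximations appear in~\cite{bc08,bc13,cf}, and heat kernel bounds are used in~\cite{cck,cf} to handle every starting point. We need a version that allows blow-ups and includes the lifetime, so we give a proof.

\begin{proposition}
\label{prop:invariance}
Let $\Omega$ be bounded and Lipschitz, and let $N, \ell \to \infty$. Suppose that either $\ell = N$, $b = 0$ and $G = \Omega$, or else $\ell/N \to 0$, $b \in N\partial\Omega$ and $(N\Omega - b)/\ell \to G$. If $(x-b)/\ell \to x_0$ and $M/(d\ell^2) \to \rho \in (0,\infty)$, then for the walk on $V_N$,
\[ \Bigl( \Bigl( \frac{X_{\lfloor d\ell^2 t \rfloor} - b}{\ell} \Bigr)_{t \geq 0}, \ \frac{\tau}{d\ell^2}, \ \frac{\lambda}{d\ell^2} \Bigr) \tod (W, \tau, \Lambda_\rho) \text{ under } \bP^G_{x_0}, \]
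with locally uniform convergence of paths, and all moments of $\lambda/(d\ell^2)$ converge. The same holds for reflecting Brownian motion with capacity $\rho$ in domains $(\Omega - a_n)/r_n$ converging to a blow-up $G$; here $\Omega$ may also be a graph domain.
\end{proposition}

\begin{proof}
\emph{Step 1: resolvents.}
Identify each site $y$ with $(y-b)/\ell$. Fix $s>0$ and $f \in C_c(\R^d)$, and let $v_N$ solve
\begin{equation}
\label{eq:resolvent}
s v_N + 2d\ell^2 (I - \tP) v_N = f .
\end{equation}
Then $s v_N = \EE\, \tP^J f$, where $J$ is geometric with mean $2d\ell^2/s$. So the $v_N$ are uniformly bounded and, by~\eqref{eq:holder}, asymptotically equicontinuous. Give site $y$ the mass $m(y) := \ell^{-d} \deg(y)/(2d)$. Summation by parts yields
\[ \tfrac12 \ell^{2-d} \sum_e \nabla_e v_N \nabla_e \psi + s \sum m v_N \psi = \sum m f \psi \]
for every $\psi$. Taking $\psi = v_N$ bounds the energy and the $L^2$ norm of $v_N$. Hence along a subsequence $v_N$ converges locally uniformly to a function $v \in H^1(G)$, continuous on $\overline G$, and its difference quotients converge weakly in $L^2_{\mathrm{loc}}(G)$ to $\nabla v$.

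Now take $\psi \in C_c^\infty(\R^d)$. By the Cauchy--Schwarz inequality, edges within $\eps$ of $\partial G$ contribute $O(\eps^{1/2}) + o(1)$. In the limit,
\[ \tfrac12 \int_G \nabla v \cdot \nabla\psi + s \int_G v\psi = \int_G f\psi . \]
Such $\psi$ are dense in $H^1(G)$, so $v = R_s f$, the Neumann resolvent of $G$.

\emph{Step 2: paths.}
By~\eqref{eq:upper}, an increment of the lazy walk over $j$ steps has fourth moment at most $Cj^2$. So the rescaled lazy walk, run at $2d\ell^2$ steps per unit time, is tight, and any limit $Y$ is a continuous process in $\overline G$. By~\eqref{eq:resolvent} and Step~1,
\[ R_s f(Y_t) - \int_0^t (sR_s f - f)(Y_r) \ud r \]
is a martingale in the filtration $(\mathcal F_t)$ of $Y$. Hence $\int_0^\infty \re^{-sr} \EE[ f(Y_{t+r}) \mid \mathcal F_t] \ud r = R_s f(Y_t)$ for all $s$ and $f$. By uniqueness of Laplace transforms, $Y$ is reflecting Brownian motion in $G$. The lazy walk is $X$ run with a binomial clock, so the law of large numbers gives the stated convergence of $X$. By Skorokhod's representation we may suppose that it is almost sure.

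\emph{Step 3: boundary visits.}
For rational $q \geq 0$, let $D_q$ be the first time $t \geq q$ with $W_t \in \partial G$, and let $D_q^N$ be the corresponding rescaled time for the walk and $\partial V_N$. On a compact subinterval of $[q,D_q)$ the path $W$ stays away from $\partial G$, so $\liminf D_q^N \geq D_q$.

Conversely, fix $\eps,\delta>0$. For large $N$, the walk comes within $\eps\ell$ of $N\partial\Omega$ at some rescaled time in $[q,D_q]$. Apply the strong Markov property at the first such time after $q$. Until it meets $\partial V_N$ the walk is an unrestricted simple random walk, and Brownian motion started at the vertex of an open cone enters the cone at once. By Donsker's theorem and the uniform exterior cone condition, the probability of avoiding $\partial V_N$ for a further rescaled time $\delta$ therefore tends to zero as $N \to \infty$ and then $\eps \to 0$. So $D_q^N \to D_q$ in probability. The case $q=0$ deals with $\tau$. Passing to a subsequence, we may assume almost sure convergence for all $q$.

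\emph{Step 4: the lifetime.}
Write $\lambda_N := \lambda/(d\ell^2)$. If $D_q > q+\rho$, then $\limsup \lambda_N \leq q+\rho$. Taking the infimum over such $q$ gives $\limsup \lambda_N \leq \Lambda_\rho$. Suppose next that $\lambda_N \to t < \infty$ along a subsequence. Then $D_q \geq t$ for all rational $q \in (t-\rho,t)$, so $W$ stays in $G$ during $(t-\rho,t)$. Since $\partial G$ has measure zero, the exit time of Brownian motion from $G$ has no atoms. By the Markov property at rational times, almost surely no excursion of $W$ has length exactly $\rho$. The excursion covering $(t-\rho,t)$ is thus longer than $\rho$, and $\Lambda_\rho \leq t$. Hence $\lambda_N \to \Lambda_\rho$.

Finally, put $n := M \wedge N^2$. By (L2) and~\eqref{eq:lower}, from any site the walk reaches distance $c\sqrt n$ from the boundary within $M$ steps with probability at least $c$. As $M = O(n)$, it then stays in $V_N^\circ$ for $M$ more steps with probability at least $c$. So $\sup_x \PP_x(\lambda > 2M) \leq 1-c$. By the Markov property,
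\begin{equation}
\label{eq:submult}
\sup_x \PP_x(\lambda > kj) \leq \bigl( \sup_x \PP_x(\lambda > j) \bigr)^k \quad \text{for } j,k \in \N .
\end{equation}
Thus $\lambda/M$ has uniformly exponential tails, so $\Lambda_\rho < \infty$ and moments converge.

For Brownian motion the proof is the same, with $v_N$ the Neumann resolvent in the rescaled domain, sums replaced by integrals, and the continuous form of Lemma~\ref{lem:heat}.
\end{proof}

\subsection{Long time-scales}

In this subsection, $V$ is either an inner approximation of a domain of finite volume, or $V_N$ for a bounded Lipschitz domain. In both cases $N^{-d}|V| \to |\Omega|$. Put $\langle f,g \rangle := N^{-d} \sum_{V^\circ} fg$, with norm $\|\cdot\|_2$. The matrix $Q$ is symmetric. Let $\phi_N \geq 0$ be a unit eigenvector for $\beta_N$, let $\beta_N'$ be the second largest eigenvalue, and let $\mu' > \mu$ be the second eigenvalue of $A$.

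\begin{lemma}
\label{lem:spectral}
As $N \to \infty$, we have $dN^2(1-\beta_N) \to \mu$, $dN^2(1-\beta'_N) \to \mu'$, and $\phi_N(\lfloor N \cdot \rfloor) \to \phi$ in $L^2(\R^d)$. Moreover,
\begin{equation}
\label{eq:smoothing}
\| Q^{N^2} g \|_\infty \leq C \|g\|_2, \qquad \|\phi_N\|_\infty \leq C, \qquad \max_x \PP_x(\tau = 2N^2+1) \leq C N^{-2} .
\end{equation}
\end{lemma}

\begin{proof}
For $v$ vanishing off $V^\circ$, we have $dN^2 \langle v, (I-Q)v \rangle = \frac12 N^{2-d} \sum_e (\nabla_e v)^2$. Test functions from $C_c^\infty(\Omega)$ and the min--max principle give the upper bounds on the two limits.

For the lower bounds, take unit vectors $v$ of bounded energy, and let $F$ be the multilinear interpolation of $v$, rescaled by $N$. By convexity, $\int |\nabla F|^2 \leq N^{2-d} \sum_e (\nabla_e v)^2$, and $F$ is within $O(1/N)$ in $L^2$ of $v(\lfloor N\cdot\rfloor)$. For an inner approximation, $F \in H^1_0(\Omega)$, which embeds compactly in $L^2$. In the Lipschitz case, $F$ is supported within $O(1/N)$ of $\Omega$, and an $H^1(\R^d)$ function vanishing outside $\overline\Omega$ belongs to $H^1_0(\Omega)$. In both cases the $F$ are precompact in $L^2$, with limit points in $H_0^1(\Omega)$. Lower semicontinuity of the energy and min--max give the lower bounds. Since $\mu$ is simple, the eigenvector converges.

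Comparison with the unrestricted walk gives $Q^n(x,y) \leq Cn^{-d/2}$. Since $|V| \leq CN^d$, the first bound in~\eqref{eq:smoothing} follows, and it implies the second. Let $f_n(x) := \PP_x(\tau = n+1)$, so that $f_{n+1} = Qf_n$. As $Q$ is symmetric and substochastic, $\sum_x f_n(x)$ is non-increasing in $n$. Its sum over $n$ is at most $|V|$, so $\sum_x f_{N^2}(x) \leq CN^{d-2}$. Applying $Q^{N^2}$ gives the third bound.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\subsection{Counting long excursions}

For the moment let $X$ be any Markov chain on a finite set $V = V^\circ \cup \partial V$, with $Q$, $\tau$ and $\lambda$ defined as before. Let $\lambda = \lambda_1 < \lambda_2 < \cdots$ be the times $n \geq M$ such that $X_{n-M},\ldots,X_n \in V^\circ$, and either $n = M$ or $X_{n-M-1} \in \partial V$. For $z \in (0,1)$ put
\[ R := (I-zP)^{-1}, \qquad \Psi g(x) := \EE_x \sum_i z^{\lambda_i} g(X_{\lambda_i}) . \]

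\begin{lemma}
\label{lem:count}
We have $\Psi = R(I-zQ)(zQ)^M$, and
\begin{equation}
\label{eq:key}
\Psi g(x) = \EE_x \bigl[ z^\lambda \bigl( g + \Psi g - (zQ)^M g \bigr)(X_\lambda) \bigr] .
\end{equation}
\end{lemma}

\begin{proof}
By the Markov property, $R(zQ)^k g(x)$ is the expected sum of $z^n g(X_n)$ over those $n \geq k$ with $X_{n-k},\ldots,X_n \in V^\circ$. Subtracting the case $k = M+1$ from the case $k=M$ gives the first claim.

Now restart the chain at time $\lambda$. The restarted chain counts the times $\lambda_2,\lambda_3,\ldots$. It counts one extra time exactly when it stays in $V^\circ$ for its first $M$ steps, and that term has expectation $(zQ)^M g(X_\lambda)$. The strong Markov property gives~\eqref{eq:key}.
\end{proof}

For Brownian motion in a domain of finite volume, an \emph{excursion} is a component of $\{t \geq 0 : W_t \in \Omega\}$. Let $\Lambda = \Lambda^1 < \Lambda^2 < \cdots$ be the times at which the successive excursions longer than $\rho$ reach age $\rho$. Put $\Psi g(x) := \bE_x \sum_i \re^{-s\Lambda^i} g(W_{\Lambda^i})$.

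\begin{lemma}
\label{lem:count-bm}
For bounded measurable $g$, we have $\Psi g = R_s T_s g$, and
\begin{equation}
\label{eq:key-bm}
\Psi g(x) = \bE_x \bigl[ \re^{-s\Lambda} \bigl( g + \Psi g - \re^{-\rho(s+A)} g \bigr)(W_\Lambda) \bigr] .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $\re^{-rA}$ is dominated by the Gaussian kernel, so $\re^{-rA}$ is bounded from $L^2$ to $L^\infty$ for $r>0$. Hence so is $T_s$, and $r \mapsto \re^{-r(s+A)}g$ is differentiable in the supremum norm for $r>0$.

First take $g$ bounded and continuous. Let $I_r(t)$ be the indicator that $t \geq r$ and $W$ stays in $\Omega$ during $[t-r,t]$. By the Markov property,
\[ \bE_x \frac1\eps \int_0^\infty \re^{-st} g(W_t) \bigl( I_\rho(t) - I_{\rho+\eps}(t) \bigr) \ud t = R_s \, \frac{\re^{-\rho(s+A)} - \re^{-(\rho+\eps)(s+A)}}{\eps} \, g(x) . \]
Up to endpoints, $I_\rho - I_{\rho+\eps}$ is the indicator of the union of the intervals $(\Lambda^i,\Lambda^i+\eps)$, each cut off at the end of its excursion. So as $\eps \downarrow 0$ the random variable on the left converges to $\sum_i \re^{-s\Lambda^i} g(W_{\Lambda^i})$, and it is bounded by $\|g\|_\infty \sum_i \re^{-si\rho}$. The right side converges to $R_sT_s g(x)$. The monotone class theorem extends the identity to bounded measurable $g$. Finally, \eqref{eq:key-bm} follows from the strong Markov property at $\Lambda$, as in Lemma~\ref{lem:count}.
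\end{proof}

\subsection{The meagre-capacity limit}

For reflecting Brownian motion on a half-line, started at the origin, $\Lambda_\rho$ has the law of $\rho(1+\xi)$ \cite[\S 2.2]{rw}. By It\^o's excursion theory, the first excursion longer than $1$ is independent of its starting time, and its first unit of time is a Brownian meander \cite[Ch.~XII]{ry}, \cite{cjy}. The endpoint of the meander has the Rayleigh law. So $(\Lambda_1, W_{\Lambda_1})$ has the law of $(1+\xi,\mathcal R)$. The same facts hold in a half-space, for the distance to the boundary. The main work of this subsection is the converse.

\begin{proposition}
\label{prop:rigidity}
Let $G$ be a graph domain. Suppose that $\Lambda_\rho$ has the law of $\rho(1+\xi)$ under $\bP_x^G$, for every $x \in \partial G$ and every $\rho>0$. Then $G$ is a half-space.
\end{proposition}

\begin{proof}
Write $u_\rho(y) := \bP_y(\tau>\rho)$ and $\delta(y) := \dist(y,\partial G)$.

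\emph{Step 1: the arcsine law.}
We claim that
\begin{equation}
\label{eq:arcsine}
\bE_x u_\rho(W_t) = \frac2\pi \arctan\sqrt{t/\rho} \quad \text{for } x \in \partial G \text{ and } 0 < t \leq \rho .
\end{equation}
Record each excursion by its starting time $\sigma$ and length $\zeta$, and let $n_x$ be the mean measure of these points under $\bP_x$. If $t \leq \rho$, at most one excursion longer than $\rho$ starts in $[0,t]$. Therefore
\[ n_x([0,t] \times (\rho,\infty)) = \bP_x(\Lambda_\rho \leq \rho+t) . \]
Applying this to all $t' \leq t$ and $\rho' \geq \rho$ shows that, on $[0,t] \times (\rho,\infty)$, the measure $n_x$ is the same as for the half-line. The left side of~\eqref{eq:arcsine} is the probability that $W$ stays in $G$ during $[t,t+\rho]$. This is the $n_x$-measure of $\{\sigma<t, \ \sigma+\zeta>t+\rho\}$, a subset of that rectangle. For the half-line, its value is given by L\'evy's arcsine law, and the claim follows.

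\emph{Step 2: a harmonic function.}
Suppose that $y \in G$ and $t := \delta(y)^2 \leq \rho$. The interior parabolic Harnack inequality and monotonicity in time give $u_\rho(y) \leq Cu_{\rho+t}(y') \leq Cu_\rho(y')$ for $y' \in B(y,\delta(y)/2)$. If $x$ is a boundary point nearest to $y$, then $W_t$ lies in this ball with $\bP_x$-probability at least $c$, by the heat kernel lower bound. So \eqref{eq:arcsine} yields
\[ u_\rho(y) \leq C\delta(y)/\sqrt\rho . \]
This bound is trivial when $\delta(y)^2 > \rho$.

Thus, for $\rho \geq 2$, the caloric functions $(r,y) \mapsto \sqrt{\pi\rho/2}\, u_{\rho+r}(y)$ on $(-1,1) \times G$ are bounded by $C\delta(y)$. Along a sequence $\rho \to \infty$ they converge locally uniformly to a caloric function $h(r,y)$, non-increasing in $r$. By \eqref{eq:arcsine} and dominated convergence, $\bE_x h(r,W_t) = \sqrt{2t/\pi}$ for every $r$. As $W_t$ has a positive density, $h$ does not depend on $r$. We have found a harmonic function $h$ on $G$ with $0 < h \leq C\delta$ and
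\begin{equation}
\label{eq:h-mean}
\bE_x h(W_t) = \sqrt{2t/\pi} \quad \text{for all } x \in \partial G, \ t>0 .
\end{equation}

\emph{Step 3: $|\nabla h| \leq 1$.}
The interior gradient estimate gives $|\nabla h| \leq C$, so $h$, extended by zero, is Lipschitz on $\R^d$. Let $G$ be flat at $x$, with inward unit normal $e$. As $\eps \downarrow 0$, any limit of $y \mapsto h(x+\eps y)/\eps$ is Lipschitz, is harmonic on $\{y \cdot e>0\}$, and vanishes elsewhere. By odd reflection and Liouville's theorem, it equals $k (y \cdot e)^+$ for some constant $k$.

By Proposition~\ref{prop:invariance}, $(W_{\eps^2}-x)/\eps$ converges in law under $\bP_x$ to the position at time~$1$ of reflecting Brownian motion in that half-space. These variables are uniformly integrable, by the Gaussian upper bound. So \eqref{eq:h-mean} forces $k = 1$. Hence $\nabla h$ has non-tangential limit $e$ at $x$. In particular, it has a non-tangential limit of length one at almost every boundary point.

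In a bounded Lipschitz domain, a bounded harmonic function is the integral of its non-tangential limits against harmonic measure~\cite{hw}, and harmonic measure is absolutely continuous with respect to surface measure~\cite{dahlberg}. Apply this to $\nabla h$ on bounded Lipschitz truncations of $G$. Brownian motion leaves $G$ almost surely, so the contribution of the artificial boundary vanishes as the truncations increase to $G$. We conclude that $|\nabla h| \leq 1$ on $G$.

\emph{Step 4: $|\nabla h| = 1$.}
Let $\chi : [0,\infty) \to [0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Define $\Phi_\eps$ by $\Phi_\eps(0) = 1$, $\Phi_\eps'(0) = 0$ and $\Phi_\eps''(r) = \chi(r/\eps)\re^{-r}$. Then $\Phi_\eps \circ h$ is constant near $\partial G$, so It\^o's formula applies to it with no boundary term. Its Laplacian is $\Phi_\eps''(h)|\nabla h|^2$. As $\eps \downarrow 0$ we have $\Phi_\eps(r) \to r + \re^{-r}$ and, for $x \in \partial G$,
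\[ \bE_x \bigl[ h(W_t) + \re^{-h(W_t)} \bigr] = 1 + \frac12 \bE_x \int_0^t \bigl( \re^{-h} |\nabla h|^2 \bigr)(W_r) \ud r . \]
Integrate against $\re^{-t/2} \ud t$. By~\eqref{eq:h-mean}, the first term on the left contributes $2$, as does the constant on the right. What remains is
\[ \bE_x \int_0^\infty \re^{-t/2} \bigl( \re^{-h} (1 - |\nabla h|^2) \bigr)(W_t) \ud t = 0 . \]
By Step~3 and positivity of the transition density, $|\nabla h| = 1$ throughout $G$. Then $\sum_{i,j} (\partial_i \partial_j h)^2 = \frac12 \Delta |\nabla h|^2 = 0$, so $h$ is affine. It is positive on $G$ and vanishes on $\partial G$, so $G$ is a half-space.
\end{proof}

\begin{remark}
\label{rem:cube}
Step~1 uses only one starting point. At the vertex of an orthant, the left side of~\eqref{eq:arcsine} is the $d$th power of the right side, by independence of the coordinates, and $\Lambda_\rho$ has the law of $\rho\Lambda_1$. So for $d \geq 2$ the limit in Theorem~\ref{thm:meagre}(i) at the corner of a cube is not $1+\xi$.
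\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:meagre}]
Part (i) is Proposition~\ref{prop:invariance} with $\rho=1$. Part (ii) is the case where $b = Na$, $G$ is a half-space and $x_0 = 0$.

For (iii), suppose first that $\Omega$ is asymptotically flat. Given $x \in \partial V_N$, choose $b \in N\partial\Omega$ with $|x-b| \leq C$. Every subsequence has a further subsequence along which $(N\Omega-b)/\ell$ converges to a half-space, and (i) gives $\lambda/M \tod 1+\xi$.

Conversely, suppose that this convergence holds along every admissible sequence, and let $G = \lim (\Omega-a_n)/r_n$ be a blow-up. Fix $x_0 \in \partial G$ and $\rho>0$. Choose $N = N_n$ so large that $Nr_n \to \infty$, put $M := \lceil \rho d N^2 r_n^2 \rceil$, and choose $x \in \partial V_N$ with $(x - Na_n)/(Nr_n) \to x_0$. Then \eqref{eq:meagre} holds. Proposition~\ref{prop:invariance}, at spatial scale $Nr_n$, shows that $\lambda/M$ converges to $\Lambda_\rho/\rho$ under $\bP^G_{x_0}$. This limit must have the law of $1+\xi$. By Proposition~\ref{prop:rigidity}, $G$ is a half-space.

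The Brownian statements follow in the same way from the Brownian case of Proposition~\ref{prop:invariance}.
\end{proof}

\subsection{The confined-space limit}

\begin{proof}[Proof of Theorem~\ref{thm:confined}]
We first treat the walk, in both settings at once. Write $\beta := \beta_N$, fix $\theta>0$, and put
\[ p := \frac{\kappa\beta^M}{dN^2}, \qquad z := \re^{-\theta p}, \qquad \bar\phi := \frac{1}{|\Omega|} \int_\Omega \phi . \]
By Lemma~\ref{lem:spectral}, $\beta^M \leq \re^{-cM/N^2}$. Hence
\begin{equation}
\label{eq:z}
z^M \to 1, \qquad 1-z \sim \theta p = o(N^{-2}), \qquad 1 - z\beta \sim \mu/(dN^2) .
\end{equation}
Let $f$ be bounded and continuous on $\R^d$, and set $g := f(\cdot/N)$ and $c_f := \theta^{-1} \EE f(Z)$. The first three steps show that $\Psi g$ is close to the constant $c_f$.

\emph{Step 1: a bound on $\Psi$.}
Put $m := 2N^2$ and $k := M - 3N^2$. We claim that, for every function $w$,
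\begin{equation}
\label{eq:psi-bound}
\| \Psi w \|_\infty \leq C \beta^{-k} \| Q^k w \|_2 \leq C \|w\|_2 .
\end{equation}
The matrix $S := R(I-zQ) = I + zR(P-Q)$ has non-negative entries, and $\Psi = z^M S Q^M$. By~\eqref{eq:smoothing}, $|Q^M w| \leq C \|Q^k w\|_2 \, Q^m 1$ pointwise, and
\[ (I-zQ) Q^m 1(x) = (1-z) \PP_x(\tau>m) + z \PP_x(\tau = m+1) \leq CN^{-2} . \]
So $SQ^m 1 \leq CN^{-2}/(1-z) \leq C\beta^{-M} \leq C\beta^{-k}$. This proves the first inequality, and the second holds because $Q$ has norm $\beta$.

\emph{Step 2: projection on the ground state.}
The lattice is bipartite, so the spectrum of $Q$ is symmetric. The eigenvalue $-\beta$ has eigenvector $\widetilde\phi_N(y) := (-1)^{y_1+\cdots+y_d} \phi_N(y)$, and all eigenvalues other than $\pm\beta$ have modulus at most $\beta_N'$. For $w := g - \langle g,\phi_N \rangle \phi_N$ we therefore have
\[ \beta^{-k} \|Q^k w\|_2 \leq |\langle g, \widetilde\phi_N \rangle| + (\beta_N'/\beta)^k \|g\|_2 . \]
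The second term tends to zero by Lemma~\ref{lem:spectral}, since $k/N^2 \to \infty$. So does the first, because the rescaled $g\phi_N$ converges in $L^1$ while the alternating signs converge weakly to zero. Thus $\|\Psi w\|_\infty \to 0$, by~\eqref{eq:psi-bound}.

Also $\Psi\phi_N = (z\beta)^M (1-z\beta) R\phi_N$. Put $v := (1-z)R\phi_N$, so that $0 \leq v \leq C$. Using \eqref{eq:z} and $\kappa = \mu\bar\phi\int\phi$, we obtain, uniformly on $V$,
\begin{equation}
\label{eq:projection}
\Psi g = \frac{\mu}{\theta\kappa} \Bigl( \int_\Omega f\phi \Bigr) v + o(1) = c_f \, v/\bar\phi + o(1) .
\end{equation}

\emph{Step 3: an ergodic theorem.}
We show that $v \to \bar\phi$, both in $\|\cdot\|_2$ and at the starting site. From $z(I-P)v = (1-z)(\phi_N - v)$ we get $\|(I-P)v\|_\infty = o(N^{-2})$. Therefore
\[ N^{2-d} \sum_e (\nabla_e v)^2 = N^{2-d} \sum_{y \in V} \deg(y) \, v(y) \, (I-P)v(y) \to 0 . \]
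Apply the Poincar\'e inequality on cubes compactly contained in $\Omega$. As $\Omega$ is connected, every subsequence has a further subsequence along which the rescaled $v$ tends to a constant in $L^2_{\mathrm{loc}}(\Omega)$. Since $v$ is bounded and $N^{-d}|V| \to |\Omega|$, it tends to that constant in mean square over all of $V$. Stationarity gives $\sum \deg(y) v(y) = \sum \deg(y) \phi_N(y)$, so the constant is $\bar\phi$.

Next fix $\delta \in (0,1)$ and let $j := \lceil \delta N^2 \rceil$. Both $P^j v - v$ and $\tP^j v - v$ tend to zero uniformly. For an inner approximation,
\[ |P^j v(x) - \bar\phi| \leq C \PP_x(\tau \leq j) + C\delta^{-d/2} \|v - \bar\phi\|_2 . \]
When $x/N$ stays in a compact subset of $\Omega$, the first term is at most $C\delta + o(1)$ by Kolmogorov's maximal inequality. Hence $v(x) \to \bar\phi$. In the Lipschitz case, \eqref{eq:upper} shows that $\tP^j v \to \bar\phi$ uniformly on $V$, so $v(x) \to \bar\phi$ for arbitrary starting sites.

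\emph{Step 4: conclusion.}
By \eqref{eq:projection} and Step~3, $\Psi g(x) \to c_f$, and $w := |\Psi g - c_f|$ satisfies $\|w\|_2 \to 0$. By the definition of $\Psi$ and \eqref{eq:psi-bound},
\[ \EE_x [ z^\lambda w(X_\lambda) ] \leq \Psi w(x) \leq C\|w\|_2 \to 0 . \]
Also $\|Q^M g\|_\infty \leq C\beta^{M-N^2} \to 0$. So \eqref{eq:key} becomes
\begin{equation}
\label{eq:solve}
c_f = \EE_x [ z^\lambda f(X_\lambda/N) ] + c_f \, \EE_x z^\lambda + o(1) .
\end{equation}
Taking $f=1$ gives $\EE_x z^\lambda \to 1/(1+\theta)$. Substituting back gives
\[ \EE_x [ \re^{-\theta p\lambda} f(X_\lambda/N) ] \to \frac{\EE f(Z)}{1+\theta} , \]
which is the required joint convergence. In the Lipschitz case it holds along every sequence of starting sites, so $\sup_x \PP_x(p\lambda>1) \leq 1/2$ eventually. Then \eqref{eq:submult} gives convergence of moments.

\emph{Brownian motion.}
Put $s := \theta\kappa\re^{-\mu\rho}$, so that $s\rho \to 0$. Since $\re^{-A}$ maps $L^2$ to $L^\infty$, the spectral theorem gives $\|T_s w\|_\infty \leq C\re^{-\mu\rho}\|w\|_2$ for large $\rho$, with $\mu'$ in place of $\mu$ if $w \perp \phi$. As $\Psi = R_sT_s$, we get $\|\Psi w\|_\infty \leq C\|w\|_2$. We also get \eqref{eq:projection}, with $g = f$ and $v := sR_s\phi$.

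As $\Omega$ is connected, the kernel of the Neumann Laplacian consists of the constants. By the spectral theorem, $v \to \bar\phi$ in $L^2(\Omega)$ as $s \to 0$. Moreover $|v(x) - \bE_x v(W_\delta)| \leq 2\delta s\|\phi\|_\infty$. The second half of Step~3 now gives $v(x) \to \bar\phi$ for $x \in \Omega$, and uniformly on $\overline\Omega$ in the Lipschitz case. Step~4 applies with \eqref{eq:key-bm} in place of~\eqref{eq:key}.
\end{proof}

For Theorem~\ref{thm:diameter} we use a criterion that requires neither geometry nor reversibility.

\begin{proposition}
\label{prop:chains}
Consider a sequence of irreducible finite Markov chains, with boundaries $\partial V$, capacities $M$ and stationary laws $\pi$. Let $t_*$ be the largest mean hitting time of one state from another, and suppose that $p := \PP_\pi(\tau = M+1) > 0$. If
\[ (M + t_*) \max_x \PP_x(\tau>M) \to 0 , \]
then $p\lambda \tod \cE$, with convergence of all moments, along every sequence of starting states.
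\end{proposition}

\begin{proof}
Put $u := Q^M 1$, $f := u - Qu$ and $z := \re^{-\theta p}$. Then $0 \leq f \leq u$ and $p = \pi(f) \leq \|u\|_\infty$, so $z^M \to 1$. By Lemma~\ref{lem:count},
\[ \Psi 1 = z^M (1-z) Ru + z^{M+1} Rf , \]
and the first term is at most $\|u\|_\infty$. Stopping the chain when it hits $y$ shows that $Rf(x) \leq t_* \|f\|_\infty + Rf(y)$ for all $x,y$. So the oscillation of $Rf$ tends to zero, while $\pi(Rf) = p/(1-z) \to 1/\theta$. Hence $\Psi 1 \to 1/\theta$ uniformly. As at~\eqref{eq:solve}, the identity \eqref{eq:key} gives $\EE_x z^\lambda \to 1/(1+\theta)$. Moments converge by~\eqref{eq:submult}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
(i) Up to time $\tau$, $|X_n - x|^2 - n$ is a martingale, so $\EE_x\tau \leq N^2$. Hence $\PP_x(\tau>M) \leq 2^{-\lfloor M/(2N^2) \rfloor}$. By the commute time identity \cite[Ch.~10]{lp}, $t_* \leq 2d|V|^2 \leq CN^{2d}$. The assumption on $V^\circ$ ensures that $p>0$. Since $3d\log 2 > 2d$, the hypothesis of Proposition~\ref{prop:chains} holds when $M \geq 6dN^2\log N$.

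(ii) Let $n := 2\lfloor N/(8d) \rfloor$. Attach to a corner $o$ of the cube $\{0,\ldots,n\}^d$ a path of $L \asymp N^d$ edges. Fold the path into a neighbouring box of side $n$, in such a way that no further adjacencies arise. For large $N$ the resulting set $V$ has diameter at most $N$. Every site of the path, including $o$, is in $\partial V$. Start the walk at the free end of the path. It cannot die before it reaches $o$, and the time it takes to get there, divided by $L^2$, converges to the exit time of Brownian motion from $(-1,1)$.

The effective resistance between $o$ and the centre of the cube is at most $dn/2$. So each excursion from $o$ reaches the centre with probability at least $c_1/N$, where $c_1 = c_1(d)>0$. The principal eigenvector of the cube is largest at the centre. From there, the walk therefore stays in $V^\circ$ for $M$ steps with probability at least $\cos^M(\pi/n)$, which exceeds $N^{-1/4}$ if $c$ is small. The mean length of an excursion from $o$ is $O(|V|) = O(N^d)$. By Wald's identity,
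\[ \EE_o \lambda = O(N^{d+5/4}) = o(L^2) , \]
because $d \geq 2$. Thus $\lambda/L^2$ has a limit law with Laplace transform $1/\cosh\sqrt{2s}$. By the convergence of types theorem, no normalization gives an exponential limit.
\end{proof}

\subsection{The critical case}
\label{sec:proof-critical}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Part (ii) is Proposition~\ref{prop:invariance} with $\ell = N$. For (i), note that
\[ \langle f, R_s f \rangle = \sup_{v \in H^1(\Omega)} \int_\Omega \bigl( 2fv - sv^2 - \tfrac12 |\nabla v|^2 \bigr) , \]
and that $\langle f, (s+A)^{-1} f \rangle$ is the same supremum over $H_0^1(\Omega)$. So $K_s$, like $T_s$, is a bounded non-negative self-adjoint operator. The non-zero spectrum of $K_sT_s$ is that of $T_s^{1/2} K_s T_s^{1/2}$, so it is positive. Hence $I + K_sT_s$ is invertible.

Given bounded $g$, let $g_1 := (I+K_sT_s)^{-1} g$. Since $T_s g_1$ is bounded, $g_1$ has a bounded version for which $g_1 + K_sT_s g_1 = g$ everywhere on $\Omega$. Moreover $K_sT_s = \Psi - \re^{-\rho(s+A)}$. So \eqref{eq:key-bm}, applied to $g_1$, is exactly~\eqref{eq:exact}.
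\end{proof}

To verify~\eqref{eq:ball}, let $\Omega$ be a ball and put $w(y) := \bE_y \re^{-s\tau}$, so that $w = A(s+A)^{-1}1$. For radial $f$, the strong Markov property gives $K_s f = kw$, where $k$ is the boundary value of $R_s f$. Integrating over $\Omega$ shows that $k = \langle f,w \rangle/(s\langle 1,w \rangle)$. Hence $(I+K_sT_s)^{-1}1 = 1 - k_0 w$, where
\[ k_0 = \frac{\langle T_s 1, w \rangle}{s\langle 1,w \rangle + \langle T_s w,w \rangle} , \]
and \eqref{eq:exact} says that $\bE_x \re^{-s\Lambda_\rho} = k_0$ on the boundary. Expanding in eigenfunctions of $A$, with $H(t) = \langle 1, A\re^{-tA} 1 \rangle$, gives~\eqref{eq:ball}.

\section{Concluding remarks}
\label{sec:conclusion}

Some questions are left open by these results.
\begin{itemize}
\item Theorem~\ref{thm:meagre}(iii) concerns all boundary starting points at once. If the Darling--Mandelbrot limit holds from one fixed point of a Lipschitz boundary, must every blow-up centred at that point be a half-space?
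\item Our meagre-capacity results assume a Lipschitz boundary. For a self-similar boundary, such as that of the Koch snowflake, we expect different limit laws, possibly only along subsequences.
\item The conjecture in~\cite{wg} also envisages more general dynamics. Lemma~\ref{lem:count} and Proposition~\ref{prop:chains} apply to general finite Markov chains, but our other results are proved only for simple random walk and normally reflecting Brownian motion.
\end{itemize}

\end{document}
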